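# Auslander–Reiten–Serre duality for extended hearts, by restricting a trace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mochizuki and Plogmann proved that the extended heart of a proper connective dg algebra has an Auslander–Reiten–Serre duality. We give a short, self-contained proof. For each object we restrict one linear form, the trace of Nakayama duality, along two truncation maps. Linear algebra then produces the functor $\tau$, shows that it is an equivalence, and gives the Auslander–Reiten formula.

## 1. The theorem

Let $k$ be a field and $\mathbb D=\operatorname{Hom}_k(-,k)$. Let $A$ be a dg $k$-algebra such that every $H^j(A)$ is finite dimensional and $H^j(A)=0$ for $j>0$. Write $\mathcal D$ for the derived category of right dg $A$-modules and $\operatorname{Hom}$ for its morphism spaces. We use its standard $t$-structure, so $\operatorname{Hom}(\mathcal D^{\le n},\mathcal D^{>n})=0$.

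Fix $d\ge1$. The *extended heart* $\mathcal H=\mathcal H_A\subseteq\mathcal D$ consists of the objects whose cohomology is finite dimensional and concentrated in degrees $1-d,\dots,0$.

Put $\mathbb E(M,N)=\operatorname{Hom}(M,N[1])$. For $\delta\in\mathbb E(M,N)$, $f\colon M'\to M$ and $g\colon N\to N'$, write $\delta f=\delta\circ f$ and $g\delta=g[1]\circ\delta$. Following [INP, Def. 1.21]:

- the *stable category* $\underline{\mathcal H}$ is $\mathcal H$ modulo the morphisms $f$ with $\mathbb E(f,W)=0$ for all $W\in\mathcal H$;
- the *costable category* $\overline{\mathcal H}$ is $\mathcal H$ modulo the morphisms $g$ with $\mathbb E(W,g)=0$ for all $W\in\mathcal H$.

An object $X\in\mathcal H$ is *projective* if $\mathbb E(X,\mathcal H)=0$, and *injective* if $\mathbb E(\mathcal H,X)=0$.

**Theorem.**

1. *There are a $k$-linear equivalence $\tau\colon\underline{\mathcal H}\to\overline{\mathcal H}$ and a binatural isomorphism*
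$$\eta_{X,Y}\colon\ \underline{\mathcal H}(X,Y)\xrightarrow{\ \sim\ }\mathbb D\operatorname{Hom}(Y,\tau X[1]),\qquad X,Y\in\mathcal H.$$
2. *If $A\in\mathcal H$, then $\mathcal H$ has enough projectives and injectives, and $\underline{\mathcal H}$ and $\overline{\mathcal H}$ are its quotients by the morphisms factoring through projectives and injectives, respectively.*

For $A\in\mathcal H$ this is the main theorem of Mochizuki and Plogmann [MP, Thm. 1.2]. Part 2 only serves to match their definition of the stable categories.

## 2. Previous work and what is new

**Known proofs.** For a finite-dimensional algebra $\Lambda$, the theorem is due to Auslander and Reiten [AR] when $d=1$, and to Zhou [Z] for all $d$. The self-injective dg case is due to Jin [Jin]. He and Pan [HP, §5] recently rederived Zhou's translation from the duality on $K^{[-d,0]}(\operatorname{proj}\Lambda)$, using relative extriangulated structures and equivalences induced by truncation.

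The only proof I know for all proper connective dg algebras is that of [MP]. It has four parts.

- It uses derived projective covers and develops derived injective envelopes [MP, 2.1–2.4].
- It proves that truncation induces an equivalence $\operatorname{per}(A)^{[-d,0]}/\operatorname{add}(A\oplus A[d])\simeq\underline{\mathcal H}$, by resolving objects, lifting morphisms and computing a kernel [MP, 2.5–2.10].
- It proves the dual equivalence [MP, 2.11], and defines $\tau$ by composing these two with the Nakayama equivalence.
- It obtains $\eta$ by comparing two cokernels in a diagram chase.

**What is new.** The contribution here is the proof. Its main point is Lemma 2: two elementary properties of the Nakayama trace survive when both of its arguments are truncated into $\mathcal H$. These two properties imply all of part 1.

Consequently we construct only objects and linear forms. We do not lift morphisms of $\mathcal H$ to resolutions. We need no covers or envelopes, none of the three equivalences above, and no diagram chase. Part 1 makes no use of the projectives or injectives of $\mathcal H$. Two standard ingredients are shared with [MP], namely a finite piece of a free resolution and the Nakayama formula. Both are proved in Lemma 1.

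The hypotheses in part 1 are slightly weaker than those of [MP]. This is only a by-product. For proper $A$, the condition $A\in\mathcal H$ can also be removed by truncating $A$ [LiuZ, §2.2].

**Borrowed ideas.** Encoding a duality by linear forms is classical [RV]. The formal arguments in §3.3 follow Gabriel–Roiter [GR, §9] and Lenzing–Zuazua [LeZ]; see also [INP, §3] and [HP, §3]. In these arguments the forms come from almost split sequences, or from a duality, already given on the category. Here we construct the forms directly and use them to prove existence. Transferring Auslander–Reiten theory to subcategories by approximations goes back to Auslander–Smalø [AS] and, in triangulated categories, to Jørgensen [Jø]. Krause and Le [KL] deduce the classical formula for modules from a duality for complexes.

## 3. The proof

**Definition.** A *trace* on a pair $(X,Z)$ of objects of $\mathcal D$ is a linear form $s\colon\mathbb E(X,Z)\to k$ such that, for every $Y\in\mathcal H$:

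- **(T1)** if $0\ne\delta\in\mathbb E(Y,Z)$, then $s(\delta f)\neq0$ for some $f\colon X\to Y$;
- **(T2)** if $0\ne\delta\in\mathbb E(X,Y)$, then $s(g\delta)\neq0$ for some $g\colon Y\to Z$.

### 3.1. The two standard ingredients

**Lemma 1.** *Let $X\in\mathcal H$.*

(a) *There is a morphism $p\colon P\to X$ with cone in $\mathcal D^{<-d}$, where the dg module $P$ has a finite filtration with quotients of the form $A[n]$, $0\le n\le d$.*

(b) *For this $P$, there is a trace $\sigma$ on a pair $(P,Q)$, where $Q\in\mathcal D^{>-d}$ and every $H^j(Q)$ is finite dimensional.*

*Proof.* (a) Start with $P=0$ and adjoin free generators of degree $-n$, for $n=0,\dots,d$ in turn. Suppose that before step $n$ the cone
$$C=X\oplus P[1],\qquad \partial(x,y)=(\partial x+py,\,-\partial y),$$
lies in $\mathcal D^{\le -n}$. This holds for $n=0$. Each $H^j(C)$ is finite dimensional, because the same is true for $X$ and $P$.

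Choose cocycles $(x_1,y_1),\dots,(x_r,y_r)$ whose classes span $H^{-n}(C)$. Adjoin to $P$ free generators $e_1,\dots,e_r$ of degree $-n$, with $\partial e_l=-y_l$ and $p(e_l)=x_l$. Since $\partial(0,e_l)=(x_l,y_l)$, the new cone is the cone of the map $A[n]^r\to C$ given by these cocycles. This map is surjective on $H^{-n}$, and $A[n]\in\mathcal D^{\le-n}$. So the new cone lies in $\mathcal D^{\le -n-1}$.

(b) Write $\mathcal Hom_A$ for the Hom complex. Put $P^\vee=\mathcal Hom_A(P,A)$ and $Q=\mathbb D(P^\vee)[-1]$. As a graded module $P$ is free of finite rank. So, naturally in the dg module $M$,
$$\mathcal Hom_A(M,Q[1])\cong\mathbb D(M\otimes_AP^\vee)\cong\mathbb D\,\mathcal Hom_A(P,M).$$
By the filtration of $P$, these complexes are acyclic when $M$ is. Hence both Hom complexes compute morphisms in $\mathcal D$. Taking $H^0$ gives the Nakayama formula
$$\operatorname{Hom}(M,Q[1])\cong\mathbb D\operatorname{Hom}(P,M),\quad\text{naturally in }M\in\mathcal D.\tag{1}$$

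Let $\sigma\in\mathbb D\operatorname{Hom}(P,Q[1])$ correspond to the identity of $Q[1]$. By naturality, (1) sends $v$ to the form $u\mapsto\sigma(v\circ u)$. So the pairing $(v,u)\mapsto\sigma(v\circ u)$ is nondegenerate in both variables. Taking $M=Y$ gives (T1), and taking $M=Y[1]$ gives (T2).

Finally, $H^j(Q)\cong\mathbb D\operatorname{Hom}(P,A[1-j])$. For $0\le n\le d$, the space $\operatorname{Hom}(A[n],A[1-j])=H^{1-j-n}(A)$ is finite dimensional, and it vanishes if $j\le -d$. By the filtration of $P$, the same holds for $H^j(Q)$. ∎

### 3.2. Restricting the trace

A *traced pair* is a triple $(X,Z,s)$ with $X,Z\in\mathcal H$ and $s$ a trace on $(X,Z)$.

**Lemma 2.** *Every object of $\mathcal H$ is the first member of some traced pair, and the second member of some traced pair. Moreover, $\mathbb E(X,Y)$ is finite dimensional for all $X,Y\in\mathcal H$.*

*Proof.* Let $X\in\mathcal H$, and take $p\colon P\to X$, $Q$ and $\sigma$ from Lemma 1. Then $Z=t^{\le0}Q$ lies in $\mathcal H$. Let $i\colon Z\to Q$ be the truncation map, and define
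$$s(\delta)=\sigma(i\delta p),\qquad\delta\in\mathbb E(X,Z).$$
For $Y\in\mathcal H$, the triangles on $p$ and $i$ give exact sequences
$$\operatorname{Hom}(X,Y)\to\operatorname{Hom}(P,Y)\to\operatorname{Hom}(\operatorname{cone}p,\,Y[1])\to\mathbb E(X,Y)\to\mathbb E(P,Y),$$
$$\operatorname{Hom}(Y,Z)\to\operatorname{Hom}(Y,Q)\to\operatorname{Hom}(Y,\,t^{>0}Q)\to\mathbb E(Y,Z)\to\mathbb E(Y,Q).$$
The first middle term vanishes because $\operatorname{cone}p\in\mathcal D^{<-d}$ and $Y[1]\in\mathcal D^{\ge-d}$. The second vanishes because $Y\in\mathcal D^{\le0}$. Thus composition with $p$, and composition with $i$, are *surjective on morphisms and injective on extensions*. Both axioms follow.

(T1) If $0\ne\delta\in\mathbb E(Y,Z)$, then $i\delta\ne0$. So $\sigma(i\delta u)\ne0$ for some $u\colon P\to Y$. Write $u=fp$. Then $s(\delta f)\neq0$.

(T2) If $0\ne\delta\in\mathbb E(X,Y)$, then $\delta p\ne0$. So $\sigma(v\delta p)\ne0$ for some $v\colon Y\to Q$. Write $v=ig$. Then $s(g\delta)\neq0$.

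Hence $(X,Z,s)$ is a traced pair. Also, $\mathbb E(X,Y)$ embeds in $\mathbb E(P,Y)$, which is finite dimensional because each $\mathbb E(A[n],Y)=H^{1-n}(Y)$ is.

For second members, use the vector space duality $\Phi=\mathbb D(-)[d-1]$. It is a contravariant equivalence $\mathcal H_{A^{\rm op}}\to\mathcal H_A$ and gives binatural isomorphisms $\mathbb E(U,V)\cong\mathbb E(\Phi V,\Phi U)$. These turn a trace on $(U,V)$ into a trace on $(\Phi V,\Phi U)$, exchanging (T1) and (T2). By the above argument for $A^{\rm op}$, every $U\in\mathcal H_{A^{\rm op}}$ is a first member. So every object of $\mathcal H_A$ is a second member. ∎

### 3.3. From traces to the duality

**Lemma 3.** *For a traced pair $(X,Z,s)$ and $Y\in\mathcal H$, the following pairings are perfect:*
$$\mathbb E(Y,Z)\times\underline{\mathcal H}(X,Y)\to k,\qquad(\delta,f)\mapsto s(\delta f),$$
$$\overline{\mathcal H}(Y,Z)\times\mathbb E(X,Y)\to k,\qquad(g,\delta)\mapsto s(g\delta).$$

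*Proof.* They are well defined by the definition of $\underline{\mathcal H}$ and $\overline{\mathcal H}$. They are nondegenerate in $\delta$ by (T1) and (T2).

Let $0\neq f\in\underline{\mathcal H}(X,Y)$. By definition, $\varepsilon f\ne0$ for some $W\in\mathcal H$ and $\varepsilon\in\mathbb E(Y,W)$. By (T2), $s(g\varepsilon f)\ne0$ for some $g\colon W\to Z$. So $f$ pairs nontrivially with $g\varepsilon$.

Let $0\neq g\in\overline{\mathcal H}(Y,Z)$. By definition, $g\varepsilon\ne0$ for some $W\in\mathcal H$ and $\varepsilon\in\mathbb E(W,Y)$. By (T1), $s(g\varepsilon f)\ne0$ for some $f\colon X\to W$. So $g$ pairs nontrivially with $\varepsilon f$.

Both pairings are thus nondegenerate in both variables. They are perfect because the extension spaces are finite dimensional. ∎

**Proof of part 1 of the Theorem.** For two traced pairs $(X,Z,s)$ and $(X',Z',s')$, Lemma 3 gives linear isomorphisms
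$$\underline{\mathcal H}(X,X')\ \cong\ \mathbb D\,\mathbb E(X',Z)\ \cong\ \overline{\mathcal H}(Z,Z').$$
Under these, $f$ corresponds to $g$ exactly when
$$s(\delta f)=s'(g\delta)\quad\text{for all }\delta\in\mathbb E(X',Z).\tag{2}$$
If the two traced pairs are equal, $1_X$ corresponds to $1_Z$. The correspondence also respects composition. Indeed, let $(X'',Z'',s'')$ be a third traced pair, and let $f'\colon X'\to X''$ correspond to $g'\colon Z'\to Z''$. Then
$$s(\delta f'f)=s'(g\delta f')=s''(g'g\delta)\quad\text{for all }\delta\in\mathbb E(X'',Z).$$

By Lemma 2, choose a traced pair $(X,\tau X,s_X)$ for each $X\in\mathcal H$. Then (2) makes $\tau\colon\underline{\mathcal H}\to\overline{\mathcal H}$ a fully faithful $k$-linear functor.

Every $Z\in\mathcal H$ lies in a traced pair $(X,Z,s)$, again by Lemma 2. Compare this with $(X,\tau X,s_X)$ in both orders. Then $1_X$ corresponds to morphisms $Z\to\tau X$ and $\tau X\to Z$. They are mutually inverse in $\overline{\mathcal H}$, since (2) respects composition and identities. So $\tau$ is an equivalence.

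Define $\eta_{X,Y}(f)(\delta)=s_X(\delta f)$. By Lemma 3, $\eta_{X,Y}$ is an isomorphism. For morphisms $X'\xrightarrow{u}X\xrightarrow{f}Y\xrightarrow{h}Y'$ and $\delta\in\mathbb E(Y',\tau X')$, equation (2) gives
$$\eta_{X',Y'}(hfu)(\delta)=s_{X'}(\delta hfu)=s_X\big(\tau(u)\,\delta hf\big)=\eta_{X,Y}(f)\big(\tau(u)\,\delta h\big).$$
This is naturality in both variables. ∎

**Proof of part 2.** The object $A\in\mathcal H$ is projective, since $\mathbb E(A,Y)=H^1(Y)=0$ for $Y\in\mathcal H$. Given $X\in\mathcal H$, choose $A^r\to X$ surjective on $H^0$, and complete it to a triangle
$$W\to A^r\to X\xrightarrow{\ \omega\ }W[1].$$
The cohomology sequence shows that $W\in\mathcal H$, so there are enough projectives. If $f\colon Y\to X$ is zero in $\underline{\mathcal H}$, then $\omega f=0$, so $f$ factors through $A^r$. Conversely, a morphism factoring through a projective is zero in $\underline{\mathcal H}$ by definition. The statements about injectives follow by applying $\Phi$ to these statements for $A^{\rm op}$. ∎

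## 4. Consequences

**The translate is the usual one.** The proof gives $\tau X=t^{\le0}(\nu P[-1])$, where $\nu P=\mathbb D(P^\vee)$. This is the object constructed in [MP]. The second pairing of Lemma 3 also gives the other Auslander–Reiten formula, $\overline{\mathcal H}(Y,\tau X)\cong\mathbb D\,\mathbb E(X,Y)$.

**Almost split conflations.** These follow as in [MP, Cor. 1.3]. The category $\mathcal H$ is extension closed in $\mathcal D$, hence extriangulated, and it is Ext-finite by Lemma 2. It is Hom-finite, because $\operatorname{Hom}(\operatorname{cone}p,Y)=0$ implies that $\operatorname{Hom}(X,Y)$ embeds in $\operatorname{Hom}(P,Y)$. It is closed under summands in the idempotent complete category $\mathcal D$, so it is Krull–Schmidt. By [INP, Thm. 3.6], a $k$-linear Ext-finite Krull–Schmidt extriangulated category has almost split conflations if and only if it has an Auslander–Reiten–Serre duality. Hence $\mathcal H$ has almost split conflations.

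The separate Brauer–Thrall theorem of [MP] is not treated here.
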